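\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hp}{\mathbb H^n_+}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\tD}{\widetilde D}
\newcommand{\ii}{{\bf i}}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Dc}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\Mext}{M_{\rm ext}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Positive mass with a non-compact boundary]{A short proof of the positive mass theorem for asymptotically hyperbolic manifolds with a non-compact boundary}
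\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the positive mass theorem of Almaraz and de Lima for spin manifolds modelled at infinity on the hyperbolic half-space, including its rigidity statement and under the original hypotheses. The Lichnerowicz formula is applied to metrics which have been made exactly hyperbolic near infinity, so that no spinorial flux at infinity has to be computed. The case of equality is settled by an argument of Obata type.
\end{abstract}

\maketitle

\section{Introduction}

The mass of a non-compact Riemannian manifold measures how its metric deviates from a model metric at infinity. A positive mass theorem asserts that a lower bound on the scalar curvature gives this quantity a sign, and that only the model has zero mass. For the Euclidean model this goes back to Schoen--Yau \cite{SY} and Witten \cite{Wi}. For the hyperbolic model the mass is a vector in Minkowski space, and Witten's method was carried over by Min-Oo \cite{M-O}, Andersson--Dahl \cite{AD}, Wang \cite{Wa} and Chru\'sciel--Herzlich \cite{CH}. See \cite{CD,HKLZ} for results without the spin assumption.

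Manifolds with a non-compact boundary were treated by Almaraz, Barbosa and de Lima \cite{ABdL} in the flat case. Almaraz and de Lima \cite{AdL} then attached a mass vector $\mathcal P^{[F]}$ to any manifold which is asymptotic, in a chart $F$, to the hyperbolic half-space $\Hp$; the definitions are recalled in Sections \ref{sec:ah} and \ref{sec:mass}. Their main result \cite[Theorem 5.4]{AdL} is the following.

\begin{theorem}\label{main}
Suppose that the asymptotically hyperbolic manifold $(M^n,g,\Sigma)$, $n\geq 3$, is spin and satisfies $R_g\geq -n(n-1)$ in $M$ and $H_g\geq 0$ on $\Sigma$. Let $F$ be an admissible chart. Then either $\mathcal P^{[F]}$ is time-like and future directed, or $\mathcal P^{[F]}=0$ and $(M,g,\Sigma)$ is isometric to $(\Hp,b,\partial\Hp)$.
\end{theorem}

Two rigidity theorems of \cite{AdL} follow at once.

\begin{corollary}\label{cor}
An asymptotically hyperbolic spin manifold $(M,g,\Sigma)$ is isometric to $(\Hp,b,\partial\Hp)$ in each of the following cases:
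\begin{enumerate}
\item $R_g\geq -n(n-1)$, $H_g\geq 0$, and $g=b$ near infinity;
\item $g$ is Einstein and $\Sigma$ is totally geodesic.
\end{enumerate}
\end{corollary}

Theorem \ref{main} has been extended, again by Witten's method, to initial data sets \cite{AdLM} and to models with umbilical boundary \cite{AdL2}. The purpose of this note is to simplify its proof. As in \cite{AdL} we use Witten's method with a chirality boundary condition, but the two longest steps are replaced.

The first step identifies the flux of a harmonic spinor through large hemispheres with the mass. In \cite{AdL} this requires passing to Fermi coordinates (and hence the invariance of the mass under changes of chart), an integration by parts on the hemispheres, the analysis of the resulting corner term, and the Clifford algebra computation of \cite[Section 4]{CH}. We do not compute this flux. Instead we cut $g$ off to the model metric $b$ across a large annulus. For the truncated metric the spinor is exactly Killing near infinity, so the Lichnerowicz formula has no term at infinity. The contribution of the annulus is, up to a negligible error, the scalar and mean curvature created by the truncation, and this is minus the mass, corner term included.

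The second step is rigidity. In \cite{AdL} one counts Killing spinors, applies Baum's classification \cite{Bau} to the boundary, doubles the manifold and ends with a topological argument. Here two Killing spinors produce a function with $\nabla^2W=Wg$ and a critical point on $\Sigma$, and the exponential map at that point is the desired isometry.

We also need no boundary value theory for non-compact boundaries, such as \cite{GN}, and no distinction between even and odd dimensions. The proof uses no other positive mass theorem and no result of \cite{AdL}. Its only inputs are standard local formulas of Riemannian and spin geometry and interior elliptic regularity.

\begin{remark}\label{credit}
Several ingredients are known, and are proved below for completeness. Metrics interpolating between $g$ and the model were used by Herzlich \cite{He}, and in the presence of a boundary by de Lima, Gir\~ao and Montalb\'an \cite{dLGM}, to express the mass through the Einstein tensor. Propositions \ref{defect} and \ref{einstein} are versions of their arguments, and the latter plays the same role here as the formula of \cite{dLGM} does in \cite{AdL}. Cut-off functions also enter the definitions of mass in \cite{LL,GS}. Lemma \ref{obata} is a boundary version of a theorem of Obata type \cite{Ob,Ta}; the equation $\nabla^2W=Wg$ is used for mass rigidity without boundary in \cite{HJM}. What we have not found in the literature is the use of the truncated metric inside Witten's argument (Proposition \ref{key}).
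\end{remark}

Sections \ref{sec:ah} and \ref{sec:mass} contain the definitions and the part of the argument which involves no spinors. Section \ref{sec:spin} collects what is needed about spinors, and Section \ref{sec:proof} contains the proofs of Theorem \ref{main} and Corollary \ref{cor}.

\section{Asymptotically hyperbolic manifolds}\label{sec:ah}

Throughout, $(M,g)$ is a smooth, connected, complete Riemannian manifold of dimension $n\geq 3$ with boundary $\Sigma$. We write $\eta$ for the outward unit normal, $\Pi_g=\nabla\eta$ for the second fundamental form, $H_g$ for its trace, and
\[
\Rc_g=R_g+n(n-1).
\]
Latin indices run from $1$ to $n$ and Greek ones from $1$ to $n-1$.

The model is $\Hp=\{x\in\mathbb R^{1,n};\ x_0=\sqrt{1+r^2},\ x_n\geq0\}$, where $r^2=x_1^2+\dots+x_n^2$, with the metric $b=(1+r^2)^{-1}dr^2+r^2h_0$. Here $h_0$ is the round metric of the unit hemisphere. The space of static potentials
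\[
\mathcal N_b^+=\{V;\ \nabla_b^2V=Vb,\ \partial_\eta V=0\}
\]
is spanned by $x_0,\dots,x_{n-1}$, so its elements satisfy $|V|+|\nabla_bV|=O(r)$. It is also spanned by its future null cone
\[
\mathcal C_b^+=\Big\{c\Big(x_0-\sum_\alpha a_\alpha x_\alpha\Big);\ c>0,\ \sum_\alpha a_\alpha^2=1\Big\}.
\]

Each $V\in\mathcal C_b^+$ gives upper half-space coordinates. Rotate $x_1,\dots,x_{n-1}$ so that $V=c(x_0-x_1)$, and put $z_1=1/V$ and $z_j=x_j/V$ for $j\geq2$. Then $\Hp=\{z_1>0,\ z_n\geq0\}$ and $b=z_1^{-2}\sum dz_j^2$. The orthonormal frame $\mathfrak f_j=z_1\partial_{z_j}$ has $\mathfrak f_n=-\eta$ along the boundary, and its connection coefficients are constant:
\begin{equation}\label{frame}
\nabla_{\mathfrak f_1}\mathfrak f_j=0\ \ (j\geq1),\qquad \nabla_{\mathfrak f_j}\mathfrak f_1=-\mathfrak f_j,\quad \nabla_{\mathfrak f_j}\mathfrak f_k=\delta_{jk}\mathfrak f_1\ \ (j,k\geq2).
\end{equation}

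\begin{definition}[\cite{AdL}]\label{def}
The triple $(M,g,\Sigma)$ is \emph{asymptotically hyperbolic} if it has an \emph{admissible chart}. This is a diffeomorphism $F$ from $\Hp\cap\{r\geq r_0\}$ onto a region $\Mext\subset M$, taking $\{x_n=0\}$ onto $\Sigma\cap\Mext$, such that:
\begin{enumerate}
\item $e=F^*g-b$ satisfies $|e|_b+|\nabla_be|_b+|\nabla_b^2e|_b=O(r^{-\tau})$ for some $\tau>n/2$;
\item $r\Rc_g$ is integrable on $\Mext$ and $rH_g$ is integrable on $\Sigma\cap\Mext$.
\end{enumerate}
\end{definition}

We fix $F$ and use it to identify $\Mext$ with a subset of $\Hp$. It is customary to assume that $M\setminus\Mext$ is relatively compact. We use only the weaker assumption that $M$ is complete, so other ends are allowed, as in \cite{CW} when $\Sigma=\emptyset$.

The model will be recognized by means of the next lemma.

\begin{lemma}\label{obata}
Suppose that $\Sigma$ is non-empty and totally geodesic, and that a function $W$ satisfies $\nabla^2W=Wg$ and $|\nabla W|<W$ in $M$, and $\partial_\eta W=0$ on $\Sigma$. Then $(M,g)$ is isometric to $(\Hp,b)$.
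\end{lemma}

\begin{proof}
Along a unit speed geodesic $\sigma$ the function $w=W\circ\sigma$ solves $w''=w$, and hence $\nabla W-w'\dot\sigma$ is parallel. Since $\nabla W$ is tangent to $\Sigma$, there is a geodesic $\sigma:\mathbb R\to\Sigma$ for which this field vanishes at $t=0$, and so for all $t$. As $|w'(0)|<w(0)$, the derivative $w'$ has a zero. Thus $W$ has a critical point $o\in\Sigma$, and we normalize $W(o)=1$. Along every unit speed geodesic with $\sigma(0)=o$ we then have
\begin{equation}\label{radial}
W=\cosh t,\qquad \nabla W=\sinh t\;\dot\sigma .
\end{equation}
If such a geodesic starts into the interior, it never returns to $\Sigma$: by (\ref{radial}) it would arrive tangentially, and so would be contained in $\Sigma$. By completeness, $\exp_o$ is therefore defined on the closed inward half-space of $T_oM$, and takes interior to interior and boundary to boundary. It is injective, because by (\ref{radial}) the endpoint of a geodesic determines its length and final velocity.

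Differentiating $\nabla^2W=Wg$ gives $R(X,Y)\nabla W=(XW)Y-(YW)X$. So all planes containing $\dot\sigma$ have curvature $-1$, and the Jacobi equation yields $\exp_o^*g=dt^2+\sinh^2t\,h_0$. In particular the image of $\exp_o$ is open. It is closed because $W\circ\exp_o=\cosh t$ is proper. Hence $\exp_o$ is an isometry from $\Hp$ onto $M$.
\end{proof}

\section{The mass functional and the truncated metrics}\label{sec:mass}

Let $S^{n-1}_{\rho,+}$ be the hemisphere $\{r=\rho\}$ and $S^{n-2}_\rho$ its boundary. Let $\mu$ be the $b$-unit normal to $S^{n-1}_{\rho,+}$ and $\vartheta$ the $b$-unit normal to $S^{n-2}_\rho$ in $\partial\Hp$, both pointing to infinity. For $V\in\mathcal N_b^+$ put
\begin{gather*}
\mathbb U(V,e)=V(\dv_be-d\tr_be)-e(\nabla_bV,\cdot)+(\tr_be)\,dV,\\
\m_\rho(V)=\int_{S^{n-1}_{\rho,+}}\mathbb U(V,e)(\mu)-\int_{S^{n-2}_\rho}Ve(\eta,\vartheta),
\end{gather*}
where $\eta$ and the measures are those of $b$. The \emph{mass functional} and the \emph{mass vector} of \cite{AdL} are
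\[
\m(V)=\lim_{\rho\to\infty}\m_\rho(V),\qquad \mathcal P^{[F]}=(\m(x_0),\dots,\m(x_{n-1})).
\]
In the cases we consider, the existence of the limit will come out of the proofs. Observe that $\mathcal P^{[F]}$ is time-like and future directed if and only if $\m>0$ on $\mathcal C_b^+$.

Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$ near $(-\infty,1]$ and to $0$ near $[2,\infty)$. For large $\rho$ define the \emph{truncated metric}
\[
g_\rho=b+\chi(r/\rho)\,e\ \ \text{on }\Mext,\qquad g_\rho=g\ \ \text{elsewhere}.
\]
It passes from $g$ to $b$ across $A_\rho=\{\rho\leq r\leq2\rho\}$. We set $\Sigma_\rho=\Sigma\cap A_\rho$. The first two $b$-covariant derivatives of $\chi(r/\rho)$ are bounded uniformly in $\rho$, so $h=g_\rho-b$ and its first two derivatives are $O(\rho^{-\tau})$ on $A_\rho$. Both $A_\rho$ and $\Sigma_\rho$ have measure $O(\rho^{n-1})$. Consequently,
\begin{equation}\label{error}
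\text{a term of size $O(\rho^{1-2\tau})$ has integral $O(\rho^{n-2\tau})=o(1)$ over $A_\rho$ or $\Sigma_\rho$.}
\end{equation}
All error terms below are of this kind. The curvature created by the truncation is measured by
\[
\delta_\rho(V)=\int_{A_\rho}V\Rc_{g_\rho}+2\int_{\Sigma_\rho}VH_{g_\rho}.
\]
By (\ref{error}), using the measures of $b$ instead of those of $g_\rho$ changes $\delta_\rho(V)$ only by $o(1)$.

\begin{proposition}\label{defect}
For every $V\in\mathcal N_b^+$ we have $\delta_\rho(V)=-\m_\rho(V)+o(1)$.
\end{proposition}

\begin{proof}
We compute with respect to $b$. By (\ref{error}) we may replace $\Rc_{g_\rho}$ and $H_{g_\rho}$ by their linearizations at $b$. Since $\Ric_b=-(n-1)b$ and $\Pi_b=0$, these are
\[
\dot R=\dv(\dv h-d\tr h)+(n-1)\tr h,\qquad 2\dot H=(d\tr h-\dv h)(\eta)-\dv_\Sigma Z,
\]
where $Z$ is the tangent field on $\Sigma$ dual to $h(\eta,\cdot)$. From $\nabla^2V=Vb$ and $\partial_\eta V=0$ we get
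\[
V\dot R=\dv\mathbb U(V,h),\qquad \mathbb U(V,h)(\eta)+2V\dot H=-\dv_\Sigma(VZ).
\]
Integrate the first identity over $A_\rho$ and the second over $\Sigma_\rho$. As $h=e$ near $r=\rho$ and $h=0$ near $r=2\rho$, the divergence theorem gives $\int_{A_\rho}V\dot R+2\int_{\Sigma_\rho}V\dot H=-\m_\rho(V)$.
\end{proof}

\begin{proposition}\label{einstein}
If $\Ric_g=-(n-1)g$ and $\Pi_g=0$, then $\m=0$.
\end{proposition}

\begin{proof}
We compute with respect to $g_\rho$. The tensors
\[
G=\Ric-\tfrac12\big(R+(n-1)(n-2)\big)g_\rho,\qquad J=\Pi-Hg_\rho|_\Sigma
\]
are $O(\rho^{-\tau})$ on $A_\rho$ and $\Sigma_\rho$, and vanish near $r=\rho$ and $r=2\rho$. Their traces are $-\frac{n-2}{2}\Rc_{g_\rho}$ and $-(n-2)H_{g_\rho}$. The Bianchi and Codazzi identities say that $\dv G=0$ and $\dv_\Sigma J=G(\eta,\cdot)|_{T\Sigma}$. For $V\in\mathcal N_b^+$ the field $X=\nabla_bV$ is tangent to $\Sigma$, so two integrations by parts give
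\[
\int_{A_\rho}\langle G,\nabla X\rangle=\int_{\Sigma_\rho}G(\eta,X)=-\int_{\Sigma_\rho}\langle J,\nabla X\rangle .
\]
Since $\nabla_bX=V\,{\rm Id}$, we have $\nabla X=V\,{\rm Id}+O(\rho^{1-\tau})$. By (\ref{error}) the identity above becomes $\frac{n-2}{2}\delta_\rho(V)=o(1)$, and Proposition \ref{defect} applies.
\end{proof}

\section{Spinors on manifolds with boundary}\label{sec:spin}

In this section $M$ is spin and no asymptotic condition is imposed. We refer to \cite{Fr} for the basic formulas of spin geometry.

\subsection{The chirality condition and the integral Lichnerowicz formula}
Let $\mathbb SM$ be the spinor bundle and, in every dimension, put $\mathcal EM=\mathbb SM\oplus\mathbb SM$ with
\[
X\cdot(\psi_1,\psi_2)=(X\cdot\psi_1,-X\cdot\psi_2),\qquad Q(\psi_1,\psi_2)=(\psi_2,\psi_1).
\]
Then $Q$ is a parallel self-adjoint involution which anticommutes with Clifford multiplication. Along $\Sigma$, the map $\Qc=Q\,\eta\cdot$ is a self-adjoint involution. It anticommutes with $\eta\cdot$ and commutes with $X\cdot$ for $X\in T\Sigma$. We call a section $\Psi$ \emph{chiral} if $\Qc\Psi=\Psi$ along $\Sigma$; this is the boundary condition of \cite{GHHP,AdL}. If $\Psi$ and $\Psi'$ are chiral, then along $\Sigma$
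\begin{equation}\label{orth}
\langle\eta\cdot\Psi,\Psi'\rangle=0,
\end{equation}
since the two factors lie in different eigenspaces of $\Qc$.

With $D$ the Dirac operator and $\{\mathfrak e_j\}$ an orthonormal frame, set
\[
\tn_X=\nabla_X+\frac{\ii}{2}X\cdot,\qquad \tD=\sum_j\mathfrak e_j\cdot\tn_{\mathfrak e_j}=D-\frac{n\ii}{2}.
\]
Differentiating $\Qc\Psi=\Psi$ along $\Sigma$ shows that a smooth chiral section satisfies
\begin{equation}\label{diffbc}
(1-\Qc)\tn_X\Psi=Q\,(\nabla_X\eta)\cdot\Psi,\qquad X\in T\Sigma.
\end{equation}

\begin{proposition}\label{lich}
If $\Psi$ is smooth and chiral and $\tn\Psi$ has compact support, then
\[
\int_M\Big(|\tn\Psi|^2-|\tD\Psi|^2+\frac{\Rc_g}{4}|\Psi|^2\Big)+\frac12\int_\Sigma H_g|\Psi|^2=0 .
\]
\end{proposition}

\begin{proof}
The $1$-form $\omega(X)=\re\langle\tn_X\Psi+X\cdot\tD\Psi,\Psi\rangle$ has compact support. The Lichnerowicz formula $D^2=\nabla^*\nabla+R_g/4$ gives
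\[
\dv\omega=|\tn\Psi|^2-|\tD\Psi|^2+\frac{\Rc_g}{4}|\Psi|^2 .
\]
Along $\Sigma$ take the $\mathfrak e_\alpha$ tangent to $\Sigma$. Since $\Qc$ anticommutes with $\eta\cdot\mathfrak e_\alpha\cdot$ and fixes $\Psi$,
\[
\omega(\eta)=\re\sum_\alpha\langle\eta\cdot\mathfrak e_\alpha\cdot\tn_{\mathfrak e_\alpha}\Psi,\Psi\rangle
=\frac12\re\sum_\alpha\langle\eta\cdot\mathfrak e_\alpha\cdot(1-\Qc)\tn_{\mathfrak e_\alpha}\Psi,\Psi\rangle .
\]
By (\ref{diffbc}) and $\sum_\alpha\mathfrak e_\alpha\cdot(\nabla_{\mathfrak e_\alpha}\eta)\cdot=-H_g$, this equals $-\frac12H_g|\Psi|^2$. Now apply the divergence theorem.
\end{proof}

\subsection{The range of $\tD$}
Let $\Dc$ be the space of smooth, compactly supported, chiral sections. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(M)$. By (\ref{orth}), $(D\Xi,\Xi)$ is real for $\Xi\in\Dc$, and therefore
\begin{equation}\label{coercive}
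\frac n2\|\Xi\|^2=|{\rm Im}\,(\tD\Xi,\Xi)|\leq\|\tD\Xi\|\,\|\Xi\|.
\end{equation}
By approximation this persists for compactly supported chiral sections of class $H^1$. The next result is the usual self-adjointness of $D$ on a complete manifold; compare \cite{Wo,GN}.

\begin{proposition}\label{dense}
The space $\tD(\Dc)$ is dense in $L^2$.
\end{proposition}

\begin{proof}
Let $\Theta\in L^2$ be orthogonal to $\tD(\Dc)$. We first check that $\Theta$ is chiral and locally $H^1$. We use interior regularity in the following form: if $L$ is a first order elliptic system with Lipschitz coefficients and $\Theta,L\Theta\in L^2_{\rm loc}$, then $\Theta\in H^1_{\rm loc}$. (This is the elliptic estimate combined with Friedrichs' mollifier lemma \cite[Section 17.1]{Ho}.) It covers interior points directly, and boundary points by reflection, as follows.

Take local coordinates $(y,t)$, where $t\geq0$ is the distance to $\Sigma$, and an orthonormal frame with $\mathfrak e_n=\partial_t$. In the induced trivialization, $\Qc$ and $\gamma_j=\mathfrak e_j\cdot$ are constant matrices, and $\tD$ equals $L=\gamma_n\partial_t+\sum_\alpha\gamma_\alpha\mathfrak e_\alpha$ up to a term of order zero. Extend the $\mathfrak e_\alpha$ and the volume element evenly in $t$. Then $L$ has Lipschitz coefficients and commutes with the unitary involution $T\Xi(y,t)=\Qc\,\Xi(y,-t)$. Extend $\Theta$ so that $T\Theta=\Theta$. For any test section $\Xi$ in the doubled chart, the restriction of $\Xi+T\Xi$ to $t\geq0$ lies in $\Dc$. Hence
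\[
\Big|\int\langle\Theta,L\Xi\rangle\Big|=\Big|\int_{t\geq0}\langle\Theta,L(\Xi+T\Xi)\rangle\Big|\leq C\|\Xi\|_{L^2}.
\]
So $L\Theta\in L^2_{\rm loc}$ and $\Theta\in H^1_{\rm loc}$, and $T\Theta=\Theta$ shows that the trace of $\Theta$ is chiral.

By completeness there are compactly supported Lipschitz functions $\zeta_k\nearrow1$ with $|\nabla\zeta_k|\leq1/k$. Each $\zeta_k^2\Theta$ is an $H^1$ limit of elements of $\Dc$, so
\[
0=(\tD(\zeta_k^2\Theta),\Theta)=(\tD(\zeta_k\Theta),\zeta_k\Theta)+(\nabla\zeta_k\cdot\Theta,\zeta_k\Theta).
\]
Taking imaginary parts and using (\ref{coercive}) gives $\frac n2\|\zeta_k\Theta\|^2\leq\|\Theta\|^2/k$. Hence $\Theta=0$.
\end{proof}

\subsection{Killing sections}
A \emph{Killing section} is a non-trivial solution of $\tn\Psi=0$. It has no zeros, being parallel for a connection. The following facts are classical, at least in the absence of a boundary \cite{Bau,Fr}.

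\begin{lemma}\label{killing}
If $\Psi$ is a chiral Killing section, then $\Ric_g=-(n-1)g$ and $\Pi_g=0$. Moreover, $W=|\Psi|^2$ satisfies $\nabla^2W=Wg$, $|\nabla W|\leq W$ and $\partial_\eta W=0$.
\end{lemma}

\begin{proof}
Differentiating $\nabla_X\Psi=-\frac\ii2X\cdot\Psi$ gives $R(X,Y)\Psi=\frac14(X\cdot Y-Y\cdot X)\cdot\Psi$. The identity $\sum_j\mathfrak e_j\cdot R(X,\mathfrak e_j)\Psi=-\frac12\Ric(X)\cdot\Psi$ then yields $(\Ric(X)+(n-1)X)\cdot\Psi=0$. By (\ref{diffbc}), $(\nabla_X\eta)\cdot\Psi=0$ for $X\in T\Sigma$. As $\Psi$ has no zeros, the first two claims follow.

Next, $dW(X)=-\langle\ii X\cdot\Psi,\Psi\rangle$. This gives $|\nabla W|\leq W$ and, by (\ref{orth}), $\partial_\eta W=0$. Differentiating once more, $\nabla^2W(Y,X)=-\re\langle X\cdot Y\cdot\Psi,\Psi\rangle=Wg(X,Y)$.
\end{proof}

In particular $|\Phi|^2\in\mathcal N_b^+$ for every chiral Killing section $\Phi$ on $\Hp$. We need the following partial converse.

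\begin{lemma}\label{model}
Every $V\in\mathcal C_b^+$ equals $|\Phi|^2$ for some chiral Killing section $\Phi$ on $\Hp$.
\end{lemma}

\begin{proof}
Trivialize $\mathcal E\Hp$ by the frame (\ref{frame}) associated with $V=1/z_1$, and write $\gamma_j=\mathfrak f_j\cdot$. Then
\[
\tn_{\mathfrak f_1}=\mathfrak f_1+\frac\ii2\gamma_1,\qquad \tn_{\mathfrak f_j}=\mathfrak f_j+\frac12\gamma_j(\gamma_1+\ii)\quad(j\geq2).
\]
So $\Phi=z_1^{-1/2}u$ is a Killing section whenever $u$ is a constant unit vector with $\ii\gamma_1u=u$. The constant matrix $\Qc=-Q\gamma_n$ anticommutes with $\gamma_n$, so its $+1$ eigenspace is non-trivial. Since $n\geq3$, this eigenspace is preserved by $\gamma_1$ and $\gamma_2$. These anticommute, so the eigenspace contains such a $u$.
\end{proof}

\section{The positive mass theorem and its consequences}\label{sec:proof}

Let $(M,g,\Sigma)$ satisfy the hypotheses of Theorem \ref{main}. Then
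\[
\Ic(\Psi)=\int_M\Big(|\tn\Psi|^2+\frac{\Rc_g}{4}|\Psi|^2\Big)+\frac12\int_\Sigma H_g|\Psi|^2
\]
is a non-negative quadratic form.

Fix a frame $\{\mathfrak f_j\}$ as in (\ref{frame}). For each of the metrics $g$ and $g_\rho$, apply the Gram--Schmidt process to $\mathfrak f_1,\dots,\mathfrak f_n$, in this order. This gives an orthonormal frame $\{\mathfrak e_j\}$ on $\Mext$ with $\mathfrak e_n=-\eta$ along $\Sigma$. As $\Mext$ is contractible, these frames lift to the spin structure. We use them to identify the bundles $\mathcal E$ of $b$, $g$ and $g_\rho$ over $\Mext$. The Hermitian product and the matrices $\gamma_j$ and $Q$ are then the same for all these metrics, and so is the chirality condition.

Let $\Phi$ be a chiral Killing section on $\Hp$ and put $V=|\Phi|^2$. Multiplying $\Phi$ by a function of $r$ which vanishes near $r_0$ and equals $1$ for large $r$, we obtain a chiral section $\Phi_*$ on $M$. In the trivialization above,
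\[
\tn_{\mathfrak e_j}=\mathfrak e_j+\frac14\sum_{k,l}\langle\nabla_{\mathfrak e_j}\mathfrak e_k,\mathfrak e_l\rangle\gamma_k\gamma_l+\frac\ii2\gamma_j .
\]
The frames and connection coefficients of $g$ and $g_\rho$ differ from those of $b$ by $O(r^{-\tau})$. Also, the Killing equation and (\ref{frame}) give $|\mathfrak f_j(\Phi)|\leq C|\Phi|=O(r^{1/2})$. Therefore, uniformly in $\rho$,
\begin{equation}\label{decay}
|\tn^g\Phi_*|+|\tn^{g_\rho}\Phi_*|=O(r^{1/2-\tau}).
\end{equation}
Since $\tau>n/2$, both $\tn\Phi_*$ and $\tD\Phi_*$ lie in $L^2$. By Definition \ref{def}(2), $\Ic(\Phi_*)<\infty$.

\begin{proposition}\label{key}
If $\Psi\in\Phi_*+\Dc$, then $\frac14\m(V)=\Ic(\Psi)-\|\tD\Psi\|^2$.
\end{proposition}

\begin{proof}
Take $\rho$ so large that $\Psi=\Phi$ for $r\geq\rho$. For the metric $g_\rho$, the section $\Psi$ is chiral and $\tn^{g_\rho}\Psi$ has compact support. Apply Proposition \ref{lich} to $g_\rho$ and split the integrals into three parts.

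The region $r\geq2\rho$ contributes nothing. The annulus $A_\rho$ contributes $\frac14\delta_\rho(V)+o(1)$, by (\ref{decay}), (\ref{error}) and $|\Psi|^2=V$. On the rest of $M$ we have $g_\rho=g$, so its contribution tends to $\Ic(\Psi)-\|\tD\Psi\|^2$. The three contributions add up to zero, and $\delta_\rho(V)=-\m_\rho(V)+o(1)$ by Proposition \ref{defect}.
\end{proof}

By Lemma \ref{model} this also shows that the limit defining $\m$ exists on $\mathcal C_b^+$, and hence on $\mathcal N_b^+$. We can now deduce the mass formula of \cite[Theorem 5.2]{AdL}.

\begin{theorem}\label{formula}
There is a chiral section $\Psi_\Phi\in\Phi_*+H^1$ with $\tD\Psi_\Phi=0$ and
\[
\frac14\m(|\Phi|^2)=\Ic(\Psi_\Phi).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{dense} there are $\Xi_k\in\Dc$ with $\tD\Xi_k\to-\tD\Phi_*$ in $L^2$. For $\Xi\in\Dc$, Proposition \ref{lich} and (\ref{coercive}) give $\Ic(\Xi)=\|\tD\Xi\|^2\geq\frac{n^2}{4}\|\Xi\|^2$. So $(\Xi_k)$ is a Cauchy sequence in $H^1$ and for the seminorm $\Ic^{1/2}$. Its limit $\Xi$ is chiral by continuity of traces, and $\Ic(\Xi_k-\Xi)\to0$ by Fatou's lemma. Put $\Psi_\Phi=\Phi_*+\Xi$ and pass to the limit in Proposition \ref{key} applied to $\Phi_*+\Xi_k$.
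\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{model} and Theorem \ref{formula}, $\m\geq0$ on $\mathcal C_b^+$. If $\m>0$ there, then $\mathcal P^{[F]}$ is time-like and future directed.

Suppose instead that $\m(V)=0$ for some $V=|\Phi|^2\in\mathcal C_b^+$. Then $\tn\Psi_\Phi=0$, which makes $\Psi_\Phi$ smooth up to the boundary. Moreover
\begin{equation}\label{asym}
|\Psi_\Phi|-\sqrt V\in L^2(\Mext),
\end{equation}
so $\Psi_\Phi$ is non-trivial. Thus $\Psi_\Phi$ is a chiral Killing section. By Lemma \ref{killing}, $\Ric_g=-(n-1)g$ and $\Pi_g=0$, and Proposition \ref{einstein} gives $\mathcal P^{[F]}=0$.

The preceding paragraph now applies to every $V\in\mathcal C_b^+$, in particular to $V_\pm=x_0\pm x_1$. We obtain chiral Killing sections $\Psi_\pm$ and positive functions $W_\pm=|\Psi_\pm|^2$ as in Lemma \ref{killing}. Their ratio is not constant. Indeed, if $W_+=cW_-$, then $\sqrt{V_+}-\sqrt{cV_-}\in L^2(\Mext)$ by (\ref{asym}), whereas this function tends to infinity on a thin cone about the positive $x_1$-axis, a set of infinite volume.

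Hence at some point the vectors $\nabla W_+/W_+$ and $\nabla W_-/W_-$ are distinct. Both have length at most $1$, so $W=W_++W_-$ satisfies $|\nabla W|<W$ at that point. Since $\nabla^2W=Wg$, the function $W^2-|\nabla W|^2$ is constant, and so $|\nabla W|<W$ everywhere. As $\partial_\eta W=0$, Lemma \ref{obata} shows that $(M,g,\Sigma)$ is isometric to $(\Hp,b,\partial\Hp)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In case (1), $\mathcal P^{[F]}=0$ by definition. In case (2), the decay of $e$ forces $\Ric_g=-(n-1)g$, and $\mathcal P^{[F]}=0$ by Proposition \ref{einstein}. In both cases Theorem \ref{main} applies.
\end{proof}

\end{document}
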